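\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eval}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sn}{sn}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Mul}{\mathrm{Mul}}

\title{The Complexity of Generalised Sem\"enov Arithmetic,\\ Digit Sums, and String Constraints}
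\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the existential fragment of generalised Sem\"enov arithmetic, the theory of $\langle\N,+,2^x\rangle$ with arbitrary regular predicates on binary expansions. This fragment was known to be PSPACE-hard and to lie in EXPSPACE. We prove that it is PSPACE-complete, in every integer base, even if the predicates are given by non-deterministic automata and may be negated. We then add the sum-of-digits function, which existentially defines exponentiation. The existential fragment remains decidable and becomes EXPSPACE-complete, and the lower bound uses only addition and digit sums. It follows that string constraints with regular membership, lengths and string-to-number conversion are PSPACE-complete, and EXPSPACE-complete if letters can also be counted.
\end{abstract}

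\section{Introduction}

The subject of this paper is the complexity of existential arithmetic with addition, exponentiation and regular predicates. Adding the function $x\mapsto 2^x$ to Presburger arithmetic gives \emph{Sem\"enov arithmetic}, which is decidable~\cite{Sem80,CP86}. Adding instead all relations on binary expansions that are recognised by finite automata gives \emph{B\"uchi arithmetic}, which is decidable as well~\cite{BHMV94}. The combination of the two, \emph{generalised Sem\"enov arithmetic}, is undecidable already for the quantifier prefix $\exists^*\forall^*$~\cite{CP86}.

Draghici, Haase and Manea~\cite{DHM24} proved that the existential fragment of this combination is decidable in EXPSPACE, by a reduction to a class of affine vector addition systems with states (affine VASS). They noted that it is PSPACE-hard and left the gap open. Chistikov, Mansutti and Starchak~\cite{CMS24} then showed that the problem is NP-complete if the only regular predicate is B\"uchi's $V_2$. This improved the NEXP bound for existential Sem\"enov arithmetic~\cite{BCM23} and extended the NP bound for existential B\"uchi arithmetic~\cite{GHW19}. For arbitrary regular predicates, Starchak~\cite{Sta25} gave a quantifier-elimination procedure, which again needs exponential space. Our first result closes the gap: existential generalised Sem\"enov arithmetic is PSPACE-complete.

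Smallest solutions can be towers of exponentials, so they cannot be guessed digit by digit. We remove the equations $x=2^y$ one at a time, starting from the largest exponent, as in the quantifier-elimination procedures~\cite{CP86,CMS24,Sta25}. As in~\cite{DHM24}, an equation is traded for a cycle of an automaton and a congruence modulo the length of that cycle. Checking the congruence enlarges the automaton, and this lengthens the cycles of the next round. If cycle lengths are bounded just by the number of states, their bit length is multiplied by a constant in every round. We avoid this by splitting the automaton into two factors. One grows very slowly. The other is a permutation automaton whose exponent divides the current modulus, so its size does not affect the next modulus. Bit lengths then grow additively.

Our second result shows how much more can be decided in exponential space. Let $s(x)$ be the sum of the digits of $x$, known in base two as the Hamming weight or population count. It subsumes exponentiation, since $x=2^y$ holds if and only if $s(x)=1$ and $s(x-1)=y$. Existential theories that compare digit counts \emph{with each other} are known to be decidable by means of Parikh automata~\cite{KR03,Sta23}. The function $s$ also turns a count into a number, whose digits can be constrained and counted again. To our knowledge, decidability was not known even for the existential theory of $\langle\N,0,1,+,s\rangle$. We prove that this theory is EXPSPACE-complete, and that it stays in EXPSPACE with exponentiation and arbitrary regular predicates.

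Both results carry over to string constraints. Berzish et al.~\cite{BDG23} asked whether constraints with regular membership, lengths and string-to-number conversion are decidable, and an EXPSPACE procedure was given in~\cite{DHM24}. We show that these constraints are PSPACE-complete, and EXPSPACE-complete when occurrences of letters can be counted. We also obtain a PSPACE bound for the affine VASS of~\cite{DHM24}, and we show that one of their defining restrictions can be dropped without losing decidability.

\section{Preliminaries}

\subsection{Basic notation}

The set $\N$ contains $0$, and $\log$ is the binary logarithm. We write $\norm{\vec v}$ for the maximum norm of a vector and $\norm{\vec v}_1$ for the sum of the absolute values of its entries. Throughout, $b\ge2$ is a fixed integer and $\Sigma=\{0,\dots,b-1\}$. Constants in $O(\cdot)$ may depend on $b$. Hardness refers to polynomial-time reductions. Our procedures are non-deterministic, which by Savitch's theorem costs at most a squaring of the space.

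\subsection{Digit strings and automata}\label{ssec:automata}

A word $w=\vec e_0\cdots\vec e_{n-1}$ over $\Sigma^k$ represents the tuple
\[
\eval w=\sum_{j<n}b^j\vec e_j\in\N^k .
\]
Thus the least significant digit comes first, at position $0$. The $k$ components of a word are its \emph{tracks}. For $x\in\N$, let $s(x)$ be the sum of the base-$b$ digits of $x$, and let $\len(x)$ be the least $m$ with $x<b^m$. We have $\len(x)\le x$ and $\len(x)\le x/2+1$. The function $x-\len(x)$ vanishes at $0$ and grows by $0$ or $1$ when $x$ is incremented.

We use the standard \emph{carry automaton} for an inequality $\vec a\cdot\vec x\ge c$, cf.~\cite{WB00}. This DFA has integers as states. It starts in $c$, moves from $\kappa$ to $\lceil(\kappa-\vec a\cdot\vec e)/b\rceil$ on the letter $\vec e$, and accepts if $\kappa\le0$. After reading $w$, it is in the state $\lceil(c-\vec a\cdot\eval w)/b^{|w|}\rceil$. Hence it accepts $w$ exactly when $\vec a\cdot\eval w\ge c$. That state is within distance $\norm{\vec a}_1+1$ of $c/b^{|w|}$, so
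\begin{equation}\label{eq:carry}
O\bigl((\norm{\vec a}_1+1)\log(|c|+2)\bigr)
\end{equation}
states suffice. An equation is checked by the product of two carry automata.

Most of our automata are too large to write down. An NFA is \emph{given in space $S$} if its states and letters are bit strings of length $S$, its initial state is given, and a given program tests transitions and final states in space $S$.

\subsection{Generalised Sem\"enov arithmetic and digit sums}

An existential formula of \emph{generalised Sem\"enov arithmetic} is an existentially quantified Boolean combination of the following atoms, with variables ranging over $\N$:
\begin{itemize}
\item linear inequalities $\vec a\cdot\vec x\ge c$, with integer coefficients written in binary;
\item exponential equations $x=b^y$; and
\item regular atoms $R(x_1,\dots,x_k)$, where $R$ is an NFA over $\Sigma^k$ that is part of the formula. The atom holds if $R$ accepts some word representing $(x_1,\dots,x_k)$.
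\end{itemize}
We write $|\Phi|$ for the length of a formula $\Phi$. Since an NFA can be reversed, it makes no difference whether predicates read the least or the most significant digit first. The setting of~\cite{DHM24} is the case in which $b=2$ and regular atoms are deterministic and not negated. Our main result is the following.

\begin{theorem}\label{thm:pspace}
For every base $b\ge2$, the existential fragment of generalised Sem\"enov arithmetic is PSPACE-complete.
\end{theorem}

A formula \emph{with digit sums} may in addition contain atoms $y=s(x)$.

\begin{theorem}\label{thm:expspace}
For every base $b\ge2$, the existential fragment of generalised Sem\"enov arithmetic with digit sums is EXPSPACE-complete. Hardness holds already for conjunctions of linear equations and equations $y=s(x)$.
\end{theorem}

\section{Reducing arithmetic to automata with side conditions}

In this section, we compile everything except exponentiation and digit sums into one automaton. The tracks of a word $w$ over $\Sigma^{2d}$ are called $x_1,y_1,\dots,x_d,y_d$, and their values are written $x_i(w)$ and $y_i(w)$.

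\begin{lemma}\label{lem:normal}
From an existential formula $\Phi$, one can compute in polynomial time an NFA $\A$ over $\Sigma^{2d}$, given in space $|\Phi|^{O(1)}$ and with $d=O(|\Phi|)$, such that $\Phi$ is satisfiable if and only if $\A$ accepts a word $w$ with
\begin{enumerate}[label=(\roman*)]
\item $x_i(w)=b^{y_i(w)}$ for all $i$, in the case that $\Phi$ has no digit sums;
\item $y_i(w)=s(x_i(w))$ for all $i$, in the case that $\Phi$ has digit sums.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), replace the $i$-th atom $x=b^y$ by $x=x_i$, and add the conjuncts $y_i=y$ and $x_i=b^{y_i}$ at the top level, with $x_i,y_i$ fresh. This is correct also under negations, because exponentiation is a total function. In case (ii), do the same and then remove the exponential conjuncts using
\[
x=b^y\iff\exists z\,\bigl(x=z+1\wedge s(x)=1\wedge s(z)=(b-1)y\bigr).
\]
Then move the digit sums to the top level in the same way.

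It remains to treat a Boolean combination of linear and regular atoms. In each NFA $R$, make final every state that reaches a final state by reading zeros, and add a final state with a zero loop that can be entered on zero from every final state. Now $R$ accepts exactly the words representing tuples that satisfy the atom. Take the product of the subset automata of these NFAs and the carry automata of the linear atoms, with final states determined by the Boolean combination. Project away all tracks other than the $x_i$ and $y_i$. States have polynomially many bits, and a transition can be tested in polynomial space by enumerating the digits on the removed tracks.
\end{proof}

Sections~\ref{sec:exp} and~\ref{sec:sums} prove the following two propositions.

\begin{proposition}\label{prop:exp}
For an NFA over $\Sigma^{2d}$ given in space $S$, one can decide in space $(S+d)^{O(1)}$ whether it accepts a word $w$ with $x_i(w)=b^{y_i(w)}$ for all $i$.
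\end{proposition}

\begin{proposition}\label{prop:sums}
For an NFA over $\Sigma^{2d}$ given in space $S$, one can decide in space $(d+1)^{O(d)}\cdot S^{O(1)}$ whether it accepts a word $w$ with $y_i(w)=s(x_i(w))$ for all $i$.
\end{proposition}

With Lemma~\ref{lem:normal}, they give the upper bounds of Theorems~\ref{thm:pspace} and~\ref{thm:expspace}. The lower bound of Theorem~\ref{thm:pspace} was observed in~\cite{DHM24}. Indeed, deciding whether DFAs $D_1,\dots,D_n$ over $\{0,1\}$ accept a common word is PSPACE-hard~\cite{Koz77}. As $w\mapsto\eval{w1}$ is injective, this is equivalent to the satisfiability of $\bigwedge_jR_j(x)$, where $R_j$ accepts $L(D_j)\cdot1$. The lower bound of Theorem~\ref{thm:expspace} is proved in Section~\ref{sec:lower}.

\section{Eliminating exponential equations}\label{sec:exp}

An \emph{instance} is a pair $(\A,I)$, where $\A$ is an NFA over $\Sigma^{2d}$ and $I\subseteq\{1,\dots,d\}$. The tracks $x_i,y_i$ with $i\in I$ are \emph{active}. A \emph{solution} is an accepted word $w$ with $x_i(w)=b^{y_i(w)}$ for all $i\in I$. We describe a step that removes one index from $I$, and we show that $d$ such steps fit into polynomial space.

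\subsection{Key observations}

Suppose that $y_i$ is the unique largest active exponent of a solution. The track $x_i$ has a single $1$, at position $y_i$, and all other active tracks vanish from some position $m\le y_i$ onwards. Of the run between the positions $m$ and $y_i$, only the end points and the length matter. As for unary automata~\cite{Chr86}, the possible lengths form arithmetic progressions. So we may cut the word at position $m$, provided that we check a lower bound on $y_i-m$ and a congruence for it.

The lower bound is cheap: by~\eqref{eq:carry}, it needs a number of states that is logarithmic in the bound. The congruence is expensive, since it needs about as many states as the modulus. However, for a modulus coprime to $b$, words act on these states as affine permutations. For the moduli that we introduce next, the order of such a permutation divides the modulus itself.

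\subsection{Saturated moduli}

Call $M\ge1$ \emph{saturated} if $p-1$ divides $M$ for every prime $p$ dividing $M$. (These numbers are also known as Nov\'ak--Carmichael numbers.) Products of saturated numbers are saturated. For $\ell\ge1$, let
\[
\hat\ell=\ell\cdot\varphi(\ell)\cdot\varphi(\varphi(\ell))\cdots,
\]
where $\varphi$ is Euler's totient function. This number is computable in space polynomial in $\log\ell$. Totients also govern the growth of the moduli in~\cite{CMS24}.

\begin{lemma}\label{lem:saturated}
\begin{enumerate}[label=(\roman*)]
\item The number $\hat\ell$ is a saturated multiple of $\ell$, and $\log\hat\ell\le(1+\log\ell)\log\ell$.
\item Let $M$ be saturated, let $m$ divide $M$, and let $f(z)=gz+c$ be a permutation of $\Z/m\Z$. Then $f^M$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If a prime $p$ divides one factor of $\hat\ell$, then $p-1$ divides the next. Every totient is $1$ or even, and $\varphi(n)\le n/2$ for even $n$. So at most $1+\log\ell$ factors exceed $1$, and each is at most $\ell$.

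(ii) By the Chinese remainder theorem, we may assume that $m=p^e$ with $p$ prime and $e\ge1$. The maps $z\mapsto g'z+c'$ with $g'\equiv1\pmod p$ form a group of order $p^{2e-1}$, which contains $f^{p-1}$. Hence the length of every cycle of the permutation $f^{p-1}$ is a power of $p$. It is at most $p^e$, so it divides $p^e$. Thus $f^{(p-1)p^e}$ is the identity. The coprime numbers $p-1$ and $p^e$ both divide $M$, and so does their product.
\end{proof}

\begin{definition}
An NFA has \emph{type $(N,P,M)$} if $M$ is saturated and the NFA is, up to the choice of final states, the product of
\begin{itemize}
\item an NFA with at most $N$ states, called the \emph{core}; and
\item a complete DFA with at most $P$ states, called the \emph{permutation part}, on which $v^M$ acts as the identity for every word $v$.
\end{itemize}
\end{definition}

The point of the next lemma is that the period $M'$ does not depend on $P$.

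\begin{lemma}\label{lem:lengths}
Let $\A$ have type $(N,P,M)$, and let $\Gamma$ be a set of letters. Suppose that $\A$ has a run over $\Gamma$ of length $n\ge N$ from $q$ to $q'$. Then there are $1\le\ell\le N$ and $a\in\N$ such that, with $M'=M\hat\ell$,
\begin{itemize}
\item $a\le n$, $a\le2NPM'$ and $a\equiv n\pmod{M'}$; and
\item some run over $\Gamma$ of length $a$ from $q$ to $q'$ visits a state that lies on a cycle over $\Gamma$ of length $M'$.
\end{itemize}
\end{lemma}

\begin{proof}
The core is in the same state at two positions $j<j'\le N$ of the run. Let $v$ be the word read between them, let $\ell=|v|$, and let $p$ be the state of $\A$ at position $j$. Then $v^M$ labels a cycle at $p$, because it does so in both factors. Since $\ell M$ divides $M'$, there is a cycle over $\Gamma$ of length $M'$ at $p$.

As long as the part of the run from position $j$ onwards has length at least $NPM'$, two of its positions carry the same state and are congruent modulo $M'$. Delete the segment between them. The resulting run still visits $p$, and its length $a\le N+NPM'$ is congruent to $n$.
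\end{proof}

\subsection{The elimination step}

Let $(\A,I)$ be an instance with $I\ne\emptyset$, where $\A$ has type $(N,P,M)$. The step guesses $i\in I$, sets $J=I\setminus\{i\}$, and produces an instance $(\A',J)$ by one of two rules.

\paragraph{Merging.} Guess $j\in J$. Obtain $\A'$ by deleting from the core all transitions whose letter has different digits on $x_i$ and $x_j$, or on $y_i$ and $y_j$. The type does not change.

\paragraph{Cutting.} Let $\Gamma_0$ be the set of letters that are $0$ on all active tracks. Let $\Gamma_1$ be the set of letters that are $1$ on $x_i$ and $0$ on all other active tracks. Guess states $q,q'$ of $\A$, a relation ${\sim}\in\{=,\ge\}$ and a number $1\le\ell\le N$. Let $M'=M\hat\ell$ and $h=\lceil\log M'\rceil$, and let $M_0$ be the largest divisor of $M'$ that is coprime to $b$. Note that $M'/M_0$ divides $b^h$. Guess natural numbers $a\le2NPM'$ and $r<b^hM'$, and verify the following.
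\begin{enumerate}[label=(V\arabic*),leftmargin=3em]
\item Some word in $\Gamma_1\Gamma_0^*$ leads from $q'$ to a final state.
\item There is a run over $\Gamma_0$ of length $a$ from $q$ to $q'$. If $\sim$ is $\ge$, this run visits a state that lies on a cycle over $\Gamma_0$ of length $M'$.
\end{enumerate}
The automaton $\A'$ accepts the words $u$ that meet the following conditions.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item The word $u$ leads $\A$ from its initial state to $q$, and $x_i(u)=0$.
\item $y_i(u)\equiv r\pmod{b^h}$.
\item $y_i(u)\equiv r\pmod{M_0}$ and $|u|\equiv r-a\pmod{M'}$.
\item One of two conditions holds. The step guesses which one, and it guesses $j$ or $t$, before $\A'$ is built:
\begin{enumerate}[label=(\alph*)]
\item $u$ ends in a letter that is non-zero on $x_j$, and $y_i(u)-y_j(u)\sim a+1$. Here $j\in J$.
\item $|u|=\len(y_i(u))$ and $y_i(u)\sim t$. Here $t\le2a+2$ satisfies $t-\len(t)=a$.
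\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lem:type}
The automaton $\A'$ of the cutting rule can be built with type $(N',P(M')^2,M')$, where $N'=c_0N\lceil\log(2NPM')\rceil^3$ for a constant $c_0$.
\end{lemma}

\begin{proof}
For (C1), delete from the core the transitions that are non-zero on $x_i$, and make $q$ the only final state. Condition (C2) is checked with $h+1$ states, by comparing the lowest $h$ digits with those of $r$. In (C4), the equation $|u|=\len(y_i(u))$ says that $u$ is empty or ends in a letter that is non-zero on $y_i$. So the first part of either alternative needs two states. By~\eqref{eq:carry}, the second part needs $O(\log^2(a+2))$ states. We multiply all these automata into the core.

For the first congruence in (C3), take the DFA with states $\Z/M_0\Z$ that starts in $r$, maps $z$ to $b^{-1}(z-e)$ on reading the digit $e$ on $y_i$, and accepts in $0$. After reading $u$, its state is $b^{-|u|}(r-y_i(u))$, so it checks the congruence. For the second congruence, take a counter modulo $M'$. Words act on both DFAs as affine permutations. Since $M'$ is saturated, Lemma~\ref{lem:saturated} shows that $v^{M'}$ acts as the identity on both, for every $v$. It also does so on the old permutation part, as $M$ divides $M'$. We multiply the two DFAs into the permutation part.
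\end{proof}

\subsection{Correctness and space consumption}

\begin{lemma}\label{lem:exp-correct}
The instance $(\A,I)$ has a solution if and only if some execution of the step produces an instance $(\A',J)$ that has a solution.
\end{lemma}

\begin{proof}
Let $u$ be a solution of $(\A',J)$. After merging, $u$ is also a solution of $(\A,I)$. After cutting, let $n=y_i(u)-|u|$. By (C2) and (C3), we have $y_i(u)\equiv r\pmod{M'}$ and hence $n\equiv a\pmod{M'}$. Moreover, $n\sim a$. In case (C4a), this holds because $x_j(u)=b^{y_j(u)}$ forces $|u|=y_j(u)+1$. In case (C4b), it holds because $y-\len(y)$ is non-decreasing in $y$. By (V2), repeating the cycle if necessary, some $v\in\Gamma_0^n$ leads from $q$ to $q'$. Let $v'$ be a word as in (V1). Then $\A$ accepts $w=uvv'$. All active tracks other than $x_i$ have the same value in $w$ as in $u$, and $x_i(w)=b^{|u|+n}=b^{y_i(w)}$. So $w$ is a solution of $(\A,I)$.

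Conversely, let $w$ be a solution of $(\A,I)$, and write $y_j$ for $y_j(w)$. Choose $i\in I$ with $y_i$ maximal. If $y_j=y_i$ for some $j\in J$, then $w$ remains a solution after merging $i$ with $j$. Otherwise, let
\[
m=\max\bigl(\{\len(y_i)\}\cup\{y_j+1:j\in J\}\bigr).
\]
Then $m\le y_i$, and all active tracks other than $x_i$ vanish from position $m$ onwards. Hence $w=uvv'$ with $|u|=m$, $v\in\Gamma_0^{n}$ for $n=y_i-m$, and $v'\in\Gamma_1\Gamma_0^*$. Let $q$ and $q'$ be the states of an accepting run after $u$ and after $uv$. If $n<N$, choose $\ell=1$ and $a=n$, and let $\sim$ be $=$. Otherwise, take $\ell$ and $a$ from Lemma~\ref{lem:lengths}, and let $\sim$ be $\ge$. In both cases (V1) and (V2) hold, $n\sim a$, and $n\equiv a\pmod{M'}$. With $r=y_i\bmod b^hM'$, the word $u$ satisfies (C1)--(C3).

If $m=y_j+1$ for some $j\in J$, then $u$ satisfies (C4a). Otherwise $m=\len(y_i)$, so $y_i-\len(y_i)\sim a$. If $\sim$ is $=$, let $t=y_i$. If it is $\ge$, choose $t\le y_i$ with $t-\len(t)=a$, which is possible because this function starts at $0$ and grows in steps of at most $1$. In both cases $a\ge t/2-1$, so $t\le2a+2$ and (C4b) holds. Thus $\A'$ accepts $u$. The tracks with index in $J$ have the same values in $u$ as in $w$, so $u$ is a solution of $(\A',J)$.
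\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Start with the given automaton, which has type $(2^S,1,1)$, and with $I=\{1,\dots,d\}$. Apply the step $d$ times, and then guess an accepting run of the last automaton. By Lemma~\ref{lem:exp-correct}, this procedure is correct.

Let $K=S+d+K_0$, for a sufficiently large constant $K_0$. We claim that the type after $k\le d$ steps satisfies
\[
\log N\le(k+1)K,\qquad\log M\le2kK^4,\qquad\log P\le4kK^5 .
\]
This holds for $k=0$, and merging does not change the type. Consider a cut after $k<d$ steps. As $\log N\le K^2$, Lemma~\ref{lem:saturated} gives $\log\hat\ell\le2K^4$. Hence $\log M'\le2(k+1)K^4\le2K^5$. By Lemma~\ref{lem:type}, $\log P$ grows by at most $4K^5$, and $\log N$ grows by at most $\log c_0+3\log(8K^6)\le K$. This proves the claim.

Consequently, all guessed numbers have $K^{O(1)}$ bits. Every automaton that occurs is the product of the given one with $O(d)$ further automata, with some letters forbidden. The further automata are determined by the guesses, which we store, and their transitions are computable in time $K^{O(1)}$. So states can be stored, and transitions tested, in space $K^{O(1)}$. Conditions (V1) and (V2) and the final test are verified by guessing runs one transition at a time, with binary counters for the lengths $a$ and $M'$.
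\end{proof}

\section{Eliminating digit sums}\label{sec:sums}

We now prove Proposition~\ref{prop:sums}. The induction passes through a more general model, which is closed under linear maps.

\subsection{Key observations}

The numbers $y_i=s(x_i)$ are at most linear in the length of the word, so their digits occupy only a short prefix of it. The rest of the word matters only through its contribution to the digit sums. This contribution is a bounded vector plus multiples of the contributions of a few cycles.

If the prefix has length $m$, then the largest $y_i$ is about $b^m$, whereas the prefix contributes only $O(m)$. Hence some cycle is taken about $b^m$ times. We solve for the multiplicity of this cycle, which removes one equation. We must then ensure that the multiplicity is a non-negative integer. Integrality is a congruence. Non-negativity is not a regular condition, but it holds by such a wide margin that a stronger, regular condition can replace it.

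\subsection{Weighted automata}

A \emph{weighted automaton} of dimension $d$ is an NFA whose transitions are labelled by pairs $(\vec e,\vec c)\in\Z^d\times\Z^d$, the \emph{digit} and the \emph{weight}. A run $\rho$ with labels $(\vec e_0,\vec c_0),\dots,(\vec e_{n-1},\vec c_{n-1})$ has
\[
\val(\rho)=\sum_{j<n}b^j\vec e_j\qquad\text{and}\qquad\wt(\rho)=\sum_{j<n}\vec c_j .
\]
It is \emph{balanced} if $\val(\rho)=\wt(\rho)$. The automaton is \emph{solvable} if it has a balanced accepting run, and \emph{standard} if all its digits lie in $\Sigma^d$. It has \emph{magnitude} $H$ if $H\ge\max(b,d)$, it has at most $H$ states, and all entries of labels lie in $[-H,H]$.

Given an NFA over $\Sigma^{2d}$, regard the $y$-part of each letter as the digit and the $x$-part as the weight. Proposition~\ref{prop:sums} asks whether this weighted automaton is solvable. Below, we assume $d\ge1$.

\begin{lemma}\label{lem:standard}
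For a weighted automaton $\W$ of dimension $d$ and magnitude $H$, there are standard weighted automata $\W_\sigma$, $\sigma\in\{-1,1\}^d$, of dimension $d$ and magnitude $H^{O(d)}$, such that $\W$ is solvable if and only if some $\W_\sigma$ is.
\end{lemma}

\begin{proof}
Multiply the $j$-th entries of all digits and weights by $\sigma_j$. Add a state $f$, with transitions labelled $(\vec0,\vec0)$ from every final state to $f$ and from $f$ to itself. These changes preserve solvability. Now extend the states by a carry $\vec\kappa\in[-H,H]^d\cap\Z^d$, initially $\vec0$. A transition with label $(\vec e,\vec c)$ changes the carry to $\vec\kappa'$ and gets the label $(\vec e',\vec c)$, where $\vec\kappa+\vec e=\vec e'+b\vec\kappa'$ and $\vec e'\in\Sigma^d$. The only final state is $(f,\vec0)$.

After $n$ transitions, the old value of a run equals its new value plus $b^n\vec\kappa$, and the new value lies in $[0,b^n)^d$. So a balanced accepting run of $\W_\sigma$ yields one of $\W$. Conversely, given a balanced accepting run of $\W$, choose $\sigma$ such that its value becomes non-negative. Extend the run by transitions into $f$ until $b^n$ exceeds every entry of the value. The carry is then $\vec0$.
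\end{proof}

The next lemma is a form of the normal form theorem for Parikh images of Kopczy\'nski and To~\cite{KT10}. We include a proof.

\begin{lemma}\label{lem:parikh}
Let $\rho$ be a run of a weighted automaton of dimension $d$ and magnitude $H$. There are a run $\rho_0$ of length at most $H^{9d}$ with the same end points as $\rho$, and $r\le d$ cycles of length at most $H$ that start in states of $\rho_0$, such that
\begin{itemize}
\item $\rho_0$ and the cycles use only transitions of $\rho$;
\item the weights $\vec p_1,\dots,\vec p_r$ of the cycles are linearly independent; and
\item $\wt(\rho)\in\wt(\rho_0)+\N\vec p_1+\dots+\N\vec p_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Mark the first visit of each state. The unmarked positions form at most $H$ blocks. If the run has length at least $H^2+H$, some block has more than $H$ positions, and we can remove from it a cycle of length at most $H$. Repeating this gives a run $\rho_1$ of length less than $2H^2$ that visits all states of $\rho$. Let $C\subseteq[-H^2,H^2]^d$ be the set of weights of the removed cycles, ordered arbitrarily. Choose the lexicographically least $\mu\in\N^C$ with
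\[
\wt(\rho)=\wt(\rho_1)+\sum_{\vec p\in C}\mu_{\vec p}\,\vec p .
\]
Let $\vec p_1,\dots,\vec p_r$ be the vectors $\vec p$ with $\mu_{\vec p}\ge H^{3d}$. If they were linearly dependent, Cramer's rule would give a non-trivial integer dependency among them with coefficients of absolute value at most $d!\,H^{2d}\le H^{3d}$. Adding it or its negative to $\mu$ would give a lexicographically smaller vector in $\N^C$. So they are independent. For every other $\vec p\in C$, insert into $\rho_1$ a removed cycle of weight $\vec p$, repeated $\mu_{\vec p}$ times. The resulting run $\rho_0$ has length at most $2H^2+(2H^2+1)^d\cdot H^{3d}\cdot H\le H^{9d}$.
\end{proof}

\subsection{The elimination step}

Let $\W$ be standard, of dimension $d$ and magnitude $H$, with initial state $q_0$. A run is \emph{silent} if all its digits are $\vec0$. A \emph{tail} is a tuple $(q,\vec g,\vec p_1,\dots,\vec p_r)$, with $r\ge0$, such that
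\begin{itemize}
\item $\vec g$ is the weight of a silent run of length at most $H^{9d}$ from $q$ to a final state; and
\item $\vec p_1,\dots,\vec p_r$ are linearly independent, and they are weights of silent cycles of length at most $H$ that start in states of this run.
\end{itemize}
In particular, $\norm{\vec g}\le H^{10d}$ and $\norm{\vec p_j}\le H^2$. Fix a tail. For a run $\tau$ from $q_0$, let
\[
\vec z(\tau)=\val(\tau)-\wt(\tau)-\vec g .
\]
If $\tau$ ends in $q$ and
\begin{equation}\label{eq:cone}
\vec z(\tau)\in\N\vec p_1+\dots+\N\vec p_r,
\end{equation}
then $\W$ is solvable. Indeed, we can append to $\tau$ the silent run, with the cycles inserted the appropriate numbers of times.

Extend $\vec p_1,\dots,\vec p_r$ by unit vectors to a basis of $\mathbb Q^d$, and let $B$ be the matrix with these columns. Let $\delta=|\det B|$ and $T=\delta B^{-1}$. Then $T$ is an integer matrix, and $T\vec p_j$ is $\delta$ times the $j$-th unit vector. Both $\delta$ and the $1$-norm of every row of $T$ are at most $d!\,H^{2d}\le H^{3d}$. Let $\vec t$ be the first row of $T$, and let $T'$ consist of the other $d-1$ rows. Since $T$ is invertible, for $r\ge1$ condition~\eqref{eq:cone} is equivalent to the conjunction of
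\begin{enumerate}[label=(D\arabic*),leftmargin=3em]
\item $T'\vec z(\tau)\in\N\,T'\vec p_2+\dots+\N\,T'\vec p_r$;
\item $\delta$ divides $\vec t\cdot\vec z(\tau)$; and
\item $\vec t\cdot\vec z(\tau)\ge0$.
\end{enumerate}
Let $m_0=40d\lceil\log H\rceil$. We replace (D3) by
\begin{enumerate}[label=(D\arabic*),leftmargin=3em,start=4]
\item $|\tau|\ge m_0$ and $\vec t\cdot\val(\tau)\ge b^{|\tau|}/H^6$.
\end{enumerate}

The step guesses and verifies a tail, and then applies one of two rules.

\paragraph{Stopping.} Guess a run $\tau$ from $q_0$ to $q$ of length less than $m_0$. Test~\eqref{eq:cone} by computing $T\vec z(\tau)$, and accept if it holds.

\paragraph{Projecting.} This rule requires $r\ge1$, and it produces an automaton $\W'$ of dimension $d-1$. The automaton $\W'$ simulates a run $\tau$ of $\W$, replacing each label $(\vec e,\vec c)$ by $(T'\vec e,T'\vec c)$. Besides the state of $\W$, it stores
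\[
\min(|\tau|,m_0),\qquad
\kappa=\bigl\lfloor H^6\,\vec t\cdot\val(\tau)/b^{|\tau|}\bigr\rfloor,\qquad
\alpha=\vec t\cdot\vec z(\tau)\bmod\delta,\qquad
\beta=b^{|\tau|}\bmod\delta .
\]
On a transition with label $(\vec e,\vec c)$, the last three are updated to $\lfloor(\kappa+H^6\,\vec t\cdot\vec e)/b\rfloor$, $(\alpha+\beta\,\vec t\cdot\vec e-\vec t\cdot\vec c)\bmod\delta$ and $b\beta\bmod\delta$. Suppose that $\tau$ ends in $q$, and that $|\tau|\ge m_0$, $\kappa\ge1$ and $\alpha=0$, which means that (D2) and (D4) hold. Then $\W'$ may take a transition labelled $(\vec0,T'\vec g)$ to a new state, which is its only final state. This state has loops labelled $(\vec0,T'\vec p_j)$ for $2\le j\le r$.

We have $|\kappa|\le H^6\norm{\vec t}_1\le H^{9d}$, so $\W'$ has magnitude $H^{O(d)}$. By construction, $\W'$ is solvable if and only if some run $\tau$ from $q_0$ to $q$ satisfies (D1), (D2) and (D4).

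\subsection{Correctness and space consumption}

\begin{lemma}\label{lem:sums-correct}
The automaton $\W$ is solvable if and only if some execution of the step accepts or produces a solvable automaton $\W'$.
\end{lemma}

\begin{proof}
We begin with an estimate that holds for every tail. Let $\tau$ be a run of length $m\ge m_0$. Then $b^m\ge2^{m/2}\cdot2^{m/2}\ge(m+1)H^{20d}$ and $\norm{\wt(\tau)+\vec g}\le(m+1)H^{10d}$. Since $\norm{\vec t}_1\le H^{3d}$, we obtain
\begin{equation}\label{eq:error}
\norm{\wt(\tau)+\vec g}\le b^m/H^6\qquad\text{and}\qquad|\vec t\cdot(\wt(\tau)+\vec g)|\le b^m/H^6 .
\end{equation}
In particular, (D4) implies (D3). So if the step accepts or $\W'$ is solvable, then some run from $q_0$ to $q$ satisfies~\eqref{eq:cone}, and $\W$ is solvable.

Conversely, take a balanced accepting run and write it as $\tau\rho$, where $\rho$ is its longest silent suffix. Let $m=|\tau|$. Lemma~\ref{lem:parikh}, applied to $\rho$, gives a tail such that $\tau$ ends in $q$ and
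\[
\vec z(\tau)=\lambda_1\vec p_1+\dots+\lambda_r\vec p_r,\qquad\lambda_1,\dots,\lambda_r\in\N .
\]
Order the $\vec p_j$ such that $\lambda_1$ is the largest coefficient. If $m<m_0$, the stopping rule accepts. So let $m\ge m_0$. The last digit of $\tau$ is non-zero and $\W$ is standard, hence $\norm{\val(\tau)}\ge b^{m-1}\ge b^m/H$. By~\eqref{eq:error}, $\norm{\vec z(\tau)}\ge b^m/(2H)$, and in particular $r\ge1$. On the other hand, $\norm{\vec z(\tau)}\le dH^2\lambda_1\le H^3\lambda_1$. Therefore $\lambda_1\ge b^m/(2H^4)\ge2b^m/H^6$. Using~\eqref{eq:error} again,
\[
\vec t\cdot\val(\tau)=\delta\lambda_1+\vec t\cdot(\wt(\tau)+\vec g)\ge b^m/H^6 .
\]
So $\tau$ satisfies (D4). It satisfies (D1) and (D2) by~\eqref{eq:cone}, and thus $\W'$ is solvable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sums}]
Start with the weighted automaton of the given NFA, which has magnitude $H_0=\max(2^S,b,d)$. While the dimension is positive, guess $\sigma$, pass to the standard automaton of Lemma~\ref{lem:standard}, and apply the step. In dimension $0$ every run is balanced, and we guess an accepting run. By Lemmas~\ref{lem:standard} and~\ref{lem:sums-correct}, this procedure is correct.

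Each of the at most $2d$ transformations raises the magnitude to a power $O(d)$. So all magnitudes $H$ satisfy $\log H\le L$ for some $L=(d+1)^{O(d)}\cdot S$. No automaton is written down; we store only the sign vectors, tails and matrices. A state consists of a state of the previous automaton and $O(dL)$ further bits. To test a transition, we enumerate the labels of the previous automaton and test its transitions recursively. The recursion has depth at most $2d$, and each level uses space $(dL)^{O(1)}$. A tail is verified by guessing the start states of its cycles, and then guessing the run and the cycles one transition at a time, with counters for lengths and weights. The run of the stopping rule is guessed in the same way. The total space is $(dL)^{O(1)}$.
\end{proof}

\section{A matching lower bound for digit sums}\label{sec:lower}

This section completes the proof of Theorem~\ref{thm:expspace}. We define multiplication by $b^{2^n}$, that is, a shift by $2^n$ digits, with a formula of size polynomial in $n$. We then encode tilings by digit masks, in the manner of Jones and Matiyasevich~\cite{JM84}. All formulas below are built from linear equations and $s$ by conjunction and existential quantification. Nested terms and inequalities are removed with fresh variables.

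\subsection{Masks and multiplication}

Every carry in an addition lowers the digit sum by $b-1$, as in Kummer's theorem. Hence the first of the formulas
\begin{align*}
x\perp y&\;\equiv\;s(x+y)=s(x)+s(y),\\
x\sqsubseteq y&\;\equiv\;\exists z\,(x+z=y\wedge x\perp z),\\
\Pow(x)&\;\equiv\;s(x)=1,\\
\Low(y,x,y')&\;\equiv\;\exists z\,\exists y''\,(x=z+1\wedge y'\le z\wedge y=y'+y''\wedge y''\perp z)
\end{align*}
says that $x$ and $y$ can be added without carries. The second says that every digit of $x$ is at most the corresponding digit of $y$, and the third that $x$ is a power of $b$. If $x$ is a power of $b$, then $y''\perp x-1$ means that $x$ divides $y''$, so the fourth says that $y'=y\bmod x$.

A \emph{$T$-gauge of length $K$} is a pair
\[
E=\sum_{j<K}B^j,\qquad U=\sum_{j<K,\;T\mid j}B^j,
\]
where $B>1$ is a power of $b$. Define
\begin{multline*}
\Mul_{E,U}(y,z)\equiv\exists x\,\exists E'\,\exists U'\,\bigl(\Pow(x)\wedge x\sqsubseteq U\wedge\Low(E,x,E')\wedge\Low(U,x,U')\\
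\wedge s(E')=z\wedge s(U')=y\bigr).
\end{multline*}
For a $T$-gauge of length $K$, the possible values of $x$ are the $B^{Tk}$ with $Tk<K$, and these give $s(E')=Tk$ and $s(U')=k$. So $\Mul_{E,U}(y,z)$ holds if and only if $z=Ty$ and $z<K$. One gauge thus serves for any number of multiplications by $T$. These in turn define a $T^2$-gauge.

\begin{lemma}\label{lem:square}
Let $T>1$ be a power of $b$, and let $A=T^2$ and $B=T^3$. The pairs $(E,U)$ that satisfy
\begin{equation}\label{eq:gauge}
\exists X\,\exists W\,\bigl(\Pow(X)\wedge(B-1)E+1=X\wedge U\sqsubseteq E\wedge W\sqsubseteq(A-1)E\wedge W+E=BW+AU\bigr)
\end{equation}
are $A$-gauges, and they include gauges of arbitrarily large length.
\end{lemma}

\begin{proof}
The number $b^g-1$ divides $b^h-1$ if and only if $g$ divides $h$. So the first two conjuncts say that $E=\sum_{j<K}B^j$ and $X=B^K$ for some $K\ge0$. The next two say that $U=\sum_{j<K}u_jB^j$ and $W=\sum_{j<K}w_jB^j$, with $u_j\in\{0,1\}$ and $0\le w_j<A$. Put $w_{-1}=0$. As $2A\le B$, no carries occur in base $B$ on either side of the last equation. This equation therefore says that $w_{K-1}=0$ and
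\[
w_j+1=w_{j-1}+Au_j\qquad\text{for all }j<K .
\]
If $w_{j-1}=0$, the only possibility is $u_j=1$ and $w_j=A-1$. Otherwise, it is $u_j=0$ and $w_j=w_{j-1}-1$. Hence the recurrence holds exactly when $w_j=A-1-(j\bmod A)$ for all $j$, and $u_j=1$ precisely for the multiples $j$ of $A$. Then $w_{K-1}=0$ holds if and only if $A$ divides $K$.
\end{proof}

\begin{lemma}\label{lem:tower}
For $n\ge1$, one can compute in time polynomial in $n$ a formula $\Theta_n(E,U)$ whose solutions are $b^{2^n}$-gauges and include gauges of arbitrarily large length.
\end{lemma}

\begin{proof}
For $\Theta_1$, take~\eqref{eq:gauge} with $T=b$. Now let $T=b^{2^n}$. The products $AE$, $BE$, $BW$ and $AU$ in~\eqref{eq:gauge} are obtained by eight multiplications by $T$. Express all of them by $\Mul_{E',U'}$, for a single pair $(E',U')$ of fresh existential variables, and add the conjunct $\Theta_n(E',U')$. This is $\Theta_{n+1}(E,U)$, and it has only a constant number of atoms more than $\Theta_n$. Every solution of $\Theta_{n+1}$ satisfies~\eqref{eq:gauge}. Conversely, every solution of~\eqref{eq:gauge} satisfies $\Theta_{n+1}$, since we can choose a gauge $(E',U')$ whose length exceeds all eight products. The claim follows from Lemma~\ref{lem:square}.
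\end{proof}

\subsection{Encoding tilings}

The \emph{exponential corridor tiling problem} is EXPSPACE-complete, see~\cite{vEB97}. Its input is a finite set $D$ of tiles, relations $\mathit{Hor},\mathit{Ver}\subseteq D\times D$, tiles $t_I,t_F\in D$, and $n\ge1$ in unary. It asks whether there are $K\ge1$ and a map $\theta\colon\{0,\dots,K2^n-1\}\to D$, listing $K$ rows of width $2^n$, such that
\begin{itemize}
\item $\theta(0)=t_I$ and $\theta(K2^n-1)=t_F$;
\item $(\theta(j-2^n),\theta(j))\in\mathit{Ver}$ whenever $j\ge2^n$; and
\item $(\theta(j-1),\theta(j))\in\mathit{Hor}$ whenever $2^n$ does not divide $j$.
\end{itemize}
Let $T=b^{2^n}$. Consider the following system in the variables $Z$, $O$, $R$ and $X_t$ for $t\in D$.
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item $\Pow(Z)$, \ $(b-1)O+1=bZ$, \ and \ $TR+1=R+bZ$.
\item $\sum_tX_t=O$ \ and \ $\sum_ts(X_t)=s(O)$.
\item $1\sqsubseteq X_{t_I}$ \ and \ $Z\sqsubseteq X_{t_F}$.
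\item $TX_t\perp(b-1)X_{t'}$, \ for all $(t,t')\notin\mathit{Ver}$.
\item $\exists Y\,\exists Y'\,\bigl(X_{t'}=Y+Y'\wedge Y\perp Y'\wedge Y'\sqsubseteq R\wedge bX_t\perp(b-1)Y\bigr)$, \ for all $(t,t')\notin\mathit{Hor}$.
\end{enumerate}
Condition (T1) says that, for some $K\ge1$, we have $Z=b^{K2^n-1}$, $O=\sum_{j<K2^n}b^j$ and $R=\sum_{j<K}T^j$. So $R$ marks the first position of every row. Condition (T2) says that the $X_t$ add up to $O$ without carries. Equivalently, $X_t=\sum_{\theta(j)=t}b^j$ for some map $\theta$. Then (T3) fixes the first and the last tile.

If all digits of $X$ and $Y$ are $0$ or $1$, then $X\perp(b-1)Y$ says that $X$ and $Y$ have no $1$ in a common position. Hence (T4) expresses the vertical constraints. Condition (T5) says that $t'$ follows $t$ only at the first position of a row, which expresses the horizontal constraints. Thus the system is satisfiable if and only if a tiling exists.

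Finally, express all multiplications by $T$ by $\Mul_{E,U}$, and add the conjunct $\Theta_n(E,U)$. By Lemma~\ref{lem:tower}, this preserves satisfiability and yields a formula of polynomial size. This completes the proof of Theorem~\ref{thm:expspace}.

\section{String constraints and affine VASS}

We first consider the theory $T_{\mathrm{REln}}$ of~\cite{BDG23}, over the alphabet $\Sigma$. It has variables for strings and for natural numbers. Its atoms are regular membership constraints, equalities between string variables, and linear inequalities over the number variables and the terms $|u|$ and $\sn(u)$. Here $\sn(u)$ is the value of the string $u$ in base $b$, most significant digit first. \emph{Letter counting} adds the terms $\#_a(u)$, for the number of occurrences of $a\in\Sigma$ in $u$.

\begin{theorem}
The existential fragment of $T_{\mathrm{REln}}$ is PSPACE-complete. With letter counting, it is EXPSPACE-complete.
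\end{theorem}

\begin{proof}
We use the encoding of~\cite{DHM24}, which represents a string $u$ by the number $\bar u=\sn(1u)$. For every string variable $u$, introduce number variables $\bar u$, $\ell_u$ and $v_u$, subject to $\bar u=b^{\ell_u}+v_u$ and $v_u<b^{\ell_u}$. The triples satisfying these conditions correspond bijectively to strings, with $\ell_u=|u|$ and $v_u=\sn(u)$. Replace $|u|$ by $\ell_u$, $\sn(u)$ by $v_u$, and $u=u'$ by $\bar u=\bar u'$. Replace $u\in L$ by the regular atom on $\bar u$ given by the reversal of $1L$. Theorem~\ref{thm:pspace} now yields the first upper bound.

For $\#_a(u)$, introduce a variable $z$ whose digit is $1$ at the positions where $\bar u$ has the digit $a$ below its leading digit, and $0$ elsewhere. This is a fixed regular relation between $\bar u$ and $z$, and $\#_a(u)=s(z)$. Theorem~\ref{thm:expspace} yields the second upper bound.

The first lower bound follows from~\cite{Koz77}. The second follows from Theorem~\ref{thm:expspace}, since $y=s(x)$ is equivalent to $\exists u\,\bigl(\sn(u)=x\wedge y=\sum_aa\cdot\#_a(u)\bigr)$.
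\end{proof}

Next, consider finite automata with $d$ pairs of counters, all initially zero. In every pair, a transition adds $0$ or $1$ to the first counter, and it applies $y\mapsto2y$ or $y\mapsto2y+1$ to the second. A run accepts if it ends in a final state with equal counters in every pair. The \emph{restricted} labelled affine VASS of~\cite{DHM24} are those automata in which a first counter, once incremented, is incremented by every later transition. Their emptiness problem was shown there to be in EXPSPACE.

\begin{corollary}
Emptiness of restricted labelled affine VASS is in PSPACE. Without the restriction on increments, it is decidable in EXPSPACE.
\end{corollary}

\begin{proof}
Let $b=2$. Relabel every transition by the $2d$ bits that it adds to the counters, and read the result, most significant digit first, as a regular predicate $R(z_1,y_1,\dots,z_d,y_d)$. At the end of a run, the counters of the $i$-th pair hold $s(z_i)$ and $y_i$. So there is an accepting run if and only if $R\wedge\bigwedge_iy_i=s(z_i)$ is satisfiable, and Theorem~\ref{thm:expspace} applies. In the restricted case, every run has $z_i=2^{s(z_i)}-1$. We can then replace $y_i=s(z_i)$ by $z_i+1=2^{y_i}$ and apply Theorem~\ref{thm:pspace}.
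\end{proof}

\section{Conclusion}

We have shown that existential generalised Sem\"enov arithmetic is PSPACE-complete, which settles the question left open in~\cite{DHM24}. In the presence of arbitrary regular predicates, exponentiation therefore does not raise the complexity of the existential theory. Digit sums do: the theory stays decidable but becomes EXPSPACE-complete. The two proofs show where the difference comes from. Removing an exponential equation leaves only congruences and comparisons with unit coefficients. Removing a digit sum leaves linear forms whose coefficients are determined by cycles of the automaton, and Section~\ref{sec:lower} shows that such coefficients can be squared repeatedly.

Two questions remain. With $V_2$ as the only regular predicate, the existential theory is NP-complete~\cite{CMS24}, and we do not know a classification of the fixed regular predicates that keep it in NP. It would also be interesting to treat other numeration systems, such as those based on Pisot numbers. There, words act on residues by matrices, and Lemma~\ref{lem:saturated} no longer applies.

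\end{document}
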